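\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\val}{val}
\newcommand{\FFI}{\textsc{Free-Flood-It}}

\begin{document}

\title{Faster algorithms for FREE FLOOD IT on $2 \times n$ boards and AT-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meeks and Scott showed that Free-Flood-It on a $2\times n$ board with $c$ colours can be solved in time $O(2^c n^{10})$. We improve this to $O(2^c n^3)$ by an elementary algorithm, and to $O(2^c(n^{21/8+o(1)}+cn^2))$ using fast matrix multiplication. We also obtain running time $2^c n^{O(1)}$ on every class of graphs of bounded asteroidal number, and in particular on AT-free graphs. Three reductions show what further progress on boards would entail. A smaller base than $2$ would speed up satisfiability for arbitrary Boolean formulas, the bound $2^cn^3$ corresponds to exhaustive search for cliques, and a smaller exponent of $n$, even for four colours, would speed up RNA folding.
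\end{abstract}

\section{Introduction}

Flood-It is a game for one player on a connected graph with coloured vertices. In each move the player gives a new colour to one monochromatic component, and the game ends when a single colour remains. Its complexity was first analysed by Clifford, Jalsenius, Montanaro and Sach \cite{clifford} and by Fleischer and Woeginger \cite{fleischer}. There are two standard problems.
\begin{itemize}
\item \FFI\ asks for the least number of moves when any component may be recoloured.
\item \textsc{Fixed-Flood-It} asks for this number when the component must always contain a given vertex.
\end{itemize}
The prefix $c$- indicates that there are at most $c$ colours.

Both problems are NP-hard on square boards with three colours \cite{clifford}, and on $3\times n$ boards with four \cite{general}. Zhou \cite{zhou} has recently shown that $3$-\FFI\ is in P on boards of any fixed height. On $2\times n$ boards the fixed game can be solved in linear time \cite{clifford}. Meeks and Scott \cite{MS} proved that the free game is NP-hard on these boards, but can be solved in time $O(2^cn^{10})$. As far as we know this is still the best bound, and it is the one recorded in \cite{zhou}.

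Boards of height two are AT-free graphs. On this much larger class \textsc{Fixed-Flood-It} remains in P, by a result of Hon, Kloks, Liu, Liu and Wang \cite{hon} which extends that of \cite{fleischer} for cocomparability graphs. For the free game only special cases have been settled. Besides \cite{MS}, the closest result is the $O(4^cc^2n^3)$ algorithm for interval graphs of Fukui, Otachi, Uehara, Uno and Uno \cite{fukui}. Polynomial algorithms for some generalisations of cographs appear in \cite{DRS,RS}.

We strengthen the algorithmic theorem of \cite{MS} in two directions. First, we solve \FFI\ on $2\times n$ boards in time $O(2^cn^3)$, and with fast matrix multiplication we lower the exponent to $21/8+o(1)$. Second, we show that the geometry of the board is not needed for fixed parameter tractability: time $2^cn^{O(1)}$ suffices on AT-free graphs, and whenever the asteroidal number is bounded. For interval graphs this replaces $4^c$ by $2^c$, at the price of a larger polynomial factor.

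We then ask whether the bounds for boards are best possible. We do not prove unconditional lower bounds. Instead we give reductions from formula satisfiability, from clique detection and from RNA folding, each of which matches one feature of our running times.

Section \ref{notation} fixes our terminology. The algorithms for boards are in Section \ref{boards}, the extension to other graphs is in Section \ref{asteroidal}, and the reductions are in Section \ref{hardness}.

\section{Notation and definitions}
\label{notation}

Throughout, $G=(V,E)$ is a connected graph with a colouring $\omega:V\to C$, and $c=|C|$. We assume that every colour is used, so $c\le |V|$. The least number of moves in the free game is $m(G,\omega)$. A board $B$ is identified with the coloured grid graph on its squares, and we then write $m(B)$. Our algorithms are deterministic, and we use a RAM on which a table indexed by subsets of $C$ can be accessed in constant time. The exponent of matrix multiplication is denoted by $\mu$; it is now known that $\mu\le 9/4$ \cite{nine,DLSW}.

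A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. We write $N[X]$ for the closed neighbourhood of $X$, and say that $X$ and $Y$ \emph{touch} if $Y\cap N[X]\neq\emptyset$.

A \emph{stroke} is a connected set together with a colour; we often use the same letter for the stroke and the set. A \emph{painting} of $X\subseteq V$ is a sequence of strokes with union $X$ such that, for each $v\in X$, the last stroke containing $v$ has colour $\omega(v)$. This stroke \emph{owns} $v$. Note that concatenating paintings of $X$ and $Y$ gives a painting of $X\cup Y$.

A painting of $X$ is \emph{nested} if its first stroke is $X$, and a stroke which touches an earlier stroke is always contained in it. The \emph{ancestors} of a stroke are then the earlier strokes containing it, and its \emph{parent} is the last of these. This makes the strokes into a rooted tree. We regard no stroke as its own ancestor or descendant.

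An independent set $S$ is \emph{asteroidal} if, for each $v\in S$, the other vertices of $S$ lie in one component of $G-N[v]$. The \emph{asteroidal number} of $G$ is the largest size of such a set, and $G$ is \emph{AT-free} if this is at most two.

\section{$c$-\FFI\ on $2\times n$ boards}
\label{boards}

Our main result is the following.

\begin{thm}
\label{main}
On $2\times n$ boards, $c$-\FFI\ can be solved in time $O(2^cn^3)$ without fast matrix multiplication. It can also be solved in time
$$O\big(2^c(n^{(3+\mu)/2+o(1)}+cn^2)\big),$$
where $(3+\mu)/2\le 21/8$.
\end{thm}

Meeks and Scott \cite{MS} show that it is enough to flood a spanning caterpillar, and compute the optimum by a recurrence which records a set of colours that may be left for later. We keep both ideas. The saving comes from Lemma \ref{crossing}, which shows that every leaf of the caterpillar may be attached vertically, so that only $O(n^2)$ parts of the board need be considered. We prove this in Section \ref{background}, give the recurrence in Section \ref{algorithm}, and accelerate it in Section \ref{fast}.

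\subsection{Background and auxiliary results}
\label{background}

The first lemma is due to Rosenke and Scheibner \cite{RS}; we include a short proof.

\begin{lma}
\label{paint}
The least number of strokes in a painting of $V$ is $m(G,\omega)+1$.
\end{lma}

\begin{proof}
Given a flooding sequence, paint $V$ in its final colour and then undo the moves in reverse order, using one stroke for each.

Conversely, take a painting of $V$ with $s\ge2$ strokes, and enlarge the first stroke to $V$. The last stroke lies in a monochromatic component $M$. Delete this stroke, let $A$ be the last remaining stroke which meets $M$, and replace $A$ by $A\cup M$. We obtain a painting with $s-1$ strokes for the colouring in which $M$ has been given the colour of $A$. This colouring is at most one move away from $\omega$, so $m(G,\omega)\le s-1$ by induction.
\end{proof}

Normal forms similar to the next one are used in \cite{RS,zhou}.

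\begin{lma}
\label{nest}
Any painting of a connected set can be made nested by enlarging its strokes. In a nested painting of $V$, the following hold for each stroke $A$.
\begin{enumerate}
\item No two children of $A$ touch, and $A$ is the disjoint union of its children and the set of vertices that it owns.
\item Every vertex of $N[A]\setminus A$ is owned by an ancestor of $A$.
\end{enumerate}
\end{lma}

\begin{proof}
If the strokes are $A_1,\dots,A_s$, replace $A_i$ by the component of $A_i\cup\dots\cup A_s$ that contains it. No vertex changes its owner, and the result is nested. Statement 1 follows from the definitions. For statement 2, the owner of such a vertex touches $A$ and is not contained in $A$, so it precedes $A$ and contains it.
\end{proof}

A \emph{crossing} of a $2\times n$ board is a path $P$ from the first column to the last. Consecutive columns are joined by only two edges, and $P$ uses an odd number of these, so $P$ visits the columns in order. If $y$ is the only vertex of $P$ in its column, the other square of that column is the \emph{pendant} of $y$. In a painting of a path we always require the strokes to be subpaths. A painting of a crossing is \emph{good} if every vertex which has a pendant lies in some stroke of the pendant's colour.

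\begin{lma}
\label{crossing}
For a $2\times n$ board $B$, the least number of strokes in a good painting of a crossing is $m(B)+1$.
\end{lma}

\begin{proof}
A good painting becomes a painting of $B$ when we add each pendant to one stroke of its colour containing its vertical neighbour. By Lemma \ref{paint}, it therefore has at least $m(B)+1$ strokes.

Now take a nested painting of $B$ with $m(B)+1$ strokes. For each stroke $A$ and $a,b\in A$ we define an $a$--$b$ path $P(A,a,b)$ in $A$ recursively. Contract every child of $A$ to a vertex, and take a shortest path $Q_A$ between the images of $a$ and $b$ in the resulting graph on $A$. Then replace each child $A'$ on $Q_A$ by $P(A',a',b')$, where
\begin{itemize}
\item $a'=a$ if $a\in A'$, and otherwise $a'$ is the \emph{leftmost} neighbour in $A'$ of the vertex preceding $A'$ on $Q_A$;
\item $b'=b$ if $b\in A'$, and otherwise $b'$ is the \emph{rightmost} neighbour in $A'$ of the vertex following $A'$ on $Q_A$.
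\end{itemize}
The preceding and following vertices are owned by $A$, as children do not touch. Applying this to the first stroke, with $a$ in the first column and $b$ in the last, gives a crossing $P$. Each stroke either misses $P$ or meets it in a subpath.

Let $z$ be the pendant of $y\in P$, and suppose that the owner $Z$ of $z$ meets $P$. We claim that $y\in Z$. If not, then by Lemma \ref{nest} the owner $A$ of $y$ is an ancestor of $Z$. Let $A'$ be the child of $A$ containing $Z$. Both $y$ and $A'$ lie on $Q_A$ and they are adjacent, so they are consecutive on this shortest path. If $A'$ follows $y$, the next vertex of $P$ is the leftmost neighbour of $y$ in $A'$, and so lies no further right than $z$. As $P$ never moves left, this vertex is $z$, which contradicts $z\notin P$. The case in which $A'$ precedes $y$ is symmetric, and the claim follows.

Restrict to $P$ every stroke which meets $P$. Replace every other stroke by a stroke of the same colour which covers $P$, and move these to the start. By the claim, the result is a good painting of $P$.
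\end{proof}

\subsection{The algorithm}
\label{algorithm}

We encode crossings in an acyclic digraph. Each square has three \emph{nodes}, of types \emph{only}, \emph{first} and \emph{second}, according as a crossing uses the square as its only vertex in that column, as the first of two, or as the second of two. There is an arc from each node of type first to the node of type second of the other square in its column. There are also arcs from each node of type only or second to the nodes of types only and first of the square immediately to its right. Crossings then correspond to directed paths from a \emph{start node} (of type only or first, in column $1$) to an \emph{end node} (of type only or second, in column $n$). Number the nodes $1,\dots,6n$ column by column, so that all arcs go forwards.

For a node $\sigma$, let $\omega(\sigma)$ be the colour of its square. Let $\pi(\sigma)$ be the colour of the other square in the column if $\sigma$ has type only, and put $\pi(\sigma)=\omega(\sigma)$ otherwise. For $I\subseteq C$, call a painting of a directed path \emph{$I$-good} if every node $\rho$ of the path with $\pi(\rho)\notin I$ lies in a stroke of colour $\pi(\rho)$. Let $f_I(\sigma,\tau)+1$ be the least number of strokes in an $I$-good painting of a directed path from $\sigma$ to $\tau$, with $f_I(\sigma,\tau)=\infty$ if there is no such path. By Lemma \ref{crossing},
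\begin{equation}
\label{answer}
m(B)=\min\{f_\emptyset(\sigma,\tau): \sigma\text{ a start node},\ \tau\text{ an end node}\}.
\end{equation}
Say that $\sigma$ is \emph{$(I,e)$-ready} if $\omega(\sigma)=e$ and $\pi(\sigma)\in I\cup\{e\}$.

\begin{lma}
\label{recurrence}
The value $f_I(\sigma,\tau)$ is the minimum of the following quantities.
\begin{enumerate}
\item[(a)] $0$, provided that $\sigma=\tau$ or $\sigma\tau$ is an arc, and that both nodes are $(I,e)$-ready for some $e$.
\item[(b)] $1+f_{I\cup\{e\}}(\sigma',\tau')$, for $e\in C$. Here either $\sigma'=\sigma$, or $\sigma$ is $(I,e)$-ready and $\sigma\sigma'$ is an arc; either $\tau'=\tau$, or $\tau$ is $(I,e)$-ready and $\tau'\tau$ is an arc; and $(I\cup\{e\},\sigma',\tau')\ne(I,\sigma,\tau)$.
\item[(c)] $f_I(\sigma,\rho)+f_I(\rho,\tau)$, for $\sigma<\rho<\tau$.
\end{enumerate}
\end{lma}

\begin{proof}
We first check that each quantity is an upper bound. For (a), use a single stroke. For (b), extend the path to $\sigma$ and $\tau$, and begin with a new stroke of colour $e$ covering all of it. For (c), take paintings of the two paths and unite the two strokes that own $\rho$. Place before the united stroke all strokes that preceded either part, and after it all the others, keeping the order within each painting. This gives an $I$-good painting of the concatenated path and saves one stroke.

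Conversely, take a path and a painting attaining $f_I(\sigma,\tau)$. By Lemma \ref{nest} we may assume that the painting is nested. Let its first stroke have colour $e$. A node owned by this stroke lies in no other, and so is $(I,e)$-ready. If such a node $\rho$ is interior to the path, restrict the painting to the two subpaths ending at $\rho$. Only the first stroke appears in both, so (c) is at most $f_I(\sigma,\tau)$. Otherwise the first stroke owns no nodes except possibly $\sigma$ and $\tau$. If it owns every node, then (a) applies. If not, the other strokes form an $(I\cup\{e\})$-good painting of the remaining subpath, which gives (b); the excluded triple cannot occur, by optimality.
\end{proof}

\subsection{A faster evaluation of the recurrence}
\label{fast}

The expensive term is (c), which is a min-plus product. We evaluate it by Valiant's method for parsing \cite{valiant}, as Bringmann, Grandoni, Saha and Vassilevska Williams \cite{BGSV} did for RNA folding. We need the following theorem of Jin, Park, Saha and Xu \cite{JPSX}, which derandomises one of Chi, Duan, Xie and Zhang \cite{CDXZ}.

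\begin{thm}
\label{minplus}
Let $F$ and $H$ be $s\times s$ matrices of nonnegative integers of size $O(s)$, where each row of $H$ is nondecreasing. Then all the values $\min_k(F_{ik}+H_{kj})$ can be computed deterministically in time $s^{(3+\mu)/2+o(1)}$.
\end{thm}

\begin{lma}
\label{product}
Let $X<Y<Z$ be intervals of $s$ nodes each, and suppose that $f_I$ is known on $X\times Y$ and $Y\times Z$. Then $\min_{\rho\in Y}(f_I(\sigma,\rho)+f_I(\rho,\tau))$ can be computed for all $(\sigma,\tau)\in X\times Z$ in time $s^{(3+\mu)/2+o(1)}$.
\end{lma}

\begin{proof}
Deal directly with the last twelve nodes of $Y$, in time $O(s^2)$. Any other $\rho\in Y$ lies at least two columns to the left of all of $Z$. Since a path may change rows in the intervening column, $f_I(\rho,\tau)$ is finite for $\tau\in Z$.

Let $\tau,\tau'\in Z$ be consecutively numbered, and let $j$ be the smaller of their columns. Take an optimal path and painting for $f_I(\rho,\tau)$, and restrict them to the columns up to $j-2$. The path can be continued to $\tau'$ through at most three more columns, and two new strokes suffice for each. Hence $|f_I(\rho,\tau)-f_I(\rho,\tau')|\le6$.

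With $\tau_0=\min Z$, put
$$F_{\sigma\rho}=f_I(\sigma,\rho)+f_I(\rho,\tau_0),\qquad H_{\rho\tau}=f_I(\rho,\tau)-f_I(\rho,\tau_0)+6(\tau-\tau_0).$$
The rows of $H$ are nondecreasing, with entries in $[0,12s]$. Discard any row of $F$ which is entirely infinite, subtract from each other row its minimum, and replace entries above $12s$ by $12s+1$; such entries never attain a minimum in the product. Theorem \ref{minplus} now applies, and the required values are recovered by undoing the shifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Evaluate Lemma \ref{recurrence} in increasing order of $\tau-\sigma$, and for each pair in decreasing order of $|I|$. There are $O(2^cn^2)$ entries, each needing time $O(c+n)=O(n)$. With \eqref{answer}, this gives the first bound.

For the second, add nodes from dummy columns on the right until the number of nodes is a power of two. For intervals $X<Y$ of equal length, a power of two, we define a procedure $S(X,Y)$ which computes $f_I$ on $X\times Y$ for all $I$. It is called only when
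\begin{itemize}
\item all entries with $\min X\le\sigma\le\tau\le\max Y$ and $(\sigma,\tau)\notin X\times Y$ are known, and
\item for each $I$ and each $(\sigma,\tau)\in X\times Y$, we have recorded the minimum of (c) over the nodes $\rho$ lying strictly between $X$ and $Y$.
\end{itemize}
If $|X|=1$, it remains to include (a) and (b), which takes time $O(c2^c)$. Otherwise split the intervals into halves $X_1<X_2$ and $Y_1<Y_2$. Write $U(\cdot,\cdot,\cdot)$ for the operation of applying Lemma \ref{product} for every $I$ and updating the recorded minima. Perform, in order,
\begin{gather*}
S(X_2,Y_1);\quad U(X_1,X_2,Y_1),\ S(X_1,Y_1);\quad U(X_2,Y_1,Y_2),\ S(X_2,Y_2);\\
U(X_1,X_2,Y_2),\ U(X_1,Y_1,Y_2),\ S(X_1,Y_2).
\end{gather*}
Both conditions hold at each recursive call. The time for intervals of length $s$ satisfies $t(s)\le4t(s/2)+2^cs^{(3+\mu)/2+o(1)}$. As $(3+\mu)/2>2$, we get $t(s)=O(2^c(s^{(3+\mu)/2+o(1)}+cs^2))$. To fill the whole table, treat the two halves of the set of nodes recursively and then apply $S$ to them. This takes time of the same order.
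\end{proof}

\section{Graphs of bounded asteroidal number}
\label{asteroidal}

Three independent squares of a $2\times n$ board lie in different columns, and the closed neighbourhood of the middle one separates the other two. These boards are therefore AT-free, as are all interval and cocomparability graphs. We now show that the factor $2^c$ suffices in far greater generality.

\begin{thm}
\label{general}
Fix $k\ge2$. On $n$-vertex graphs of asteroidal number at most $k$, $c$-\FFI\ can be solved in time $O(2^cn^{k^2+k+3})$. In particular, it can be solved in time $O(2^cn^9)$ on AT-free graphs.
\end{thm}

The idea is to cut an optimal painting into pieces, each of which can be described by at most $k$ objects and is assembled from at most $k$ smaller pieces. For the rest of this section, $G$ has asteroidal number at most $k$.

\subsection{Auxiliary results}

We use the following observation.
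\begin{quote}
$(*)$ Let $\mathcal Y$ be a family of connected sets, no two of which touch. If for each $Y\in\mathcal Y$ some connected set touches all the other members but not $Y$, then $|\mathcal Y|\le k$.
\end{quote}
Indeed, choosing one vertex from each member gives an asteroidal set. By $(*)$, contracting the monochromatic components keeps the asteroidal number at most $k$. It does not change the game, so we assume that $\omega$ is proper.

\begin{lma}
\label{degree}
There is a nested painting of $V$ with $m(G,\omega)+1$ strokes in which every vertex is adjacent to at most $k$ children of its owner.
\end{lma}

\begin{proof}
Among the optimal nested paintings, choose one with the fewest childless strokes. Let $y$ be owned by $A$ and adjacent to its children $A_1,\dots,A_r$, where $r\ge2$.

Suppose that $A_i\subseteq N[y]$ and $A\setminus A_i$ is connected. Let $e_1,\dots,e_t$ be the colours of the vertices in $A_i$. Delete $A_i$ and its descendants, which number at least $t$ in all. Replace $A$ by the sequence $W_1,\dots,W_t,A\setminus A_i$, where the last stroke keeps the colour of $A$, and $W_j$ has colour $e_j$ and is obtained from $A$ by removing the vertices of $A_i$ with colours $e_1,\dots,e_{j-1}$. These sets are connected. We obtain an optimal nested painting with fewer childless strokes, a contradiction.

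We can therefore choose vertices $v_i$ as follows. If $A_i\not\subseteq N[y]$, take $v_i\in A_i\setminus N[y]$ and put $Z_i=\emptyset$. Otherwise let $Z_i$ be a component of $A\setminus A_i$ not containing $y$, and take $v_i\in Z_i$. For $j\ne i$, the set $A_i\cup\{y\}$ is connected in $A\setminus A_j$, so it does not touch $Z_j$. Hence
$$\{y\}\cup\bigcup_{j\ne i}(A_j\cup Z_j)$$
is a connected subset of $A\setminus A_i$ containing $y$ and every $v_j$ with $j\neq i$. In both cases it does not touch $v_i$. Thus $\{v_1,\dots,v_r\}$ is asteroidal, and $r\le k$.
\end{proof}

Let $I\subseteq C$. An \emph{$I$-block} is a component of the subgraph induced by the vertices with colours outside $I$, and an \emph{$I$-pin} is a single vertex with colour in $I$. An \emph{$I$-task} is a set $T$ of at most $k$ blocks and pins. A family of sets \emph{forces} a set $Z$ if every connected set touching all its members also touches $Z$; equivalently, no component of $G-N[Z]$ touches all its members. Let $D_I(T)$ be the union of the blocks forced by $T$, and let $R_I(T)$ consist of $N[D_I(T)]$ and the vertices forced by $T$. We say that a connected set $K$ \emph{fulfils} $T$ if it contains $D_I(T)$ and touches every pin of $T$. It then touches every member of $T$, and so $R_I(T)\subseteq N[K]$.

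Call $U$ \emph{$I$-closed} if all vertices of $N[U]\setminus U$ have colours in $I$. Such a set contains every block that it touches. For $\Pi\subseteq N[U]$, we say that $T$ \emph{describes} $(U,\Pi)$ if
$$D_I(T)=U\setminus\omega^{-1}(I),\qquad \Pi\subseteq R_I(T),\qquad\text{and all pins of $T$ lie in $\Pi$.}$$
The next lemma is related to the dominating targets of Kloks, Kratsch and M\"uller \cite{KKM}.

\begin{lma}
\label{describe}
If $U$ is connected and $I$-closed, and $\Pi\subseteq N[U]$ is independent, then some $I$-task describes $(U,\Pi)$.
\end{lma}

\begin{proof}
Let $\mathcal Y$ consist of the blocks in $U$ and those vertices of $\Pi$ which touch none of them. These vertices are pins, and no two members of $\mathcal Y$ touch. Let $T\subseteq\mathcal Y$ be minimal subject to forcing every member of $\mathcal Y$. No $Y\in T$ is forced by $T\setminus\{Y\}$, so $|T|\le k$ by $(*)$. Since $U$ touches all members of $T$, every forced block is touched by $U$ and so lies in $U$. The remaining conditions follow from the choice of $\mathcal Y$.
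\end{proof}

\subsection{The algorithm}

We keep a value $\val(I,d,T)$ for each $I\subseteq C$, each $d\in I$ and each $I$-task $T$. Initially all values are infinite. In each \emph{round} we apply every instance of the following two rules, lowering a value whenever the rule gives a smaller one.

\begin{description}
\item[Join.] Let $\omega(y)=d$, and let $T_1,\dots,T_r$ be $I$-tasks, where $0\le r\le k$. Suppose that $y\in R_I(T_i)$ for all $i$, that $D_I(T)\subseteq\bigcup_iD_I(T_i)$, and that every pin of $T$ lies in $N[y]\cup\bigcup_iR_I(T_i)$. Then $\val(I,d,T)$ may be lowered to $\sum_i\val(I,d,T_i)$.
\item[Cover.] Let $e\in C$, let $I'=I\cup\{e\}$, let $T'$ be an $I'$-task, and put $W=R_{I'}(T')\cap\omega^{-1}(e)$. Suppose that $D_I(T)\subseteq D_{I'}(T')\cup W$, and that every pin of $T$ lies in $R_{I'}(T')\cup N[W]$. Then $\val(I,d,T)$ may be lowered to $1+\val(I',e,T')$.
\end{description}

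\begin{lma}
\label{sound}
Whenever $\val(I,d,T)$ is finite, there are a set $K$ fulfilling $T$ and a set $X$ with $X\subseteq K\subseteq X\cup\omega^{-1}(d)$ such that $X$ has a painting with at most $\val(I,d,T)$ strokes.
\end{lma}

\begin{proof}
We check that both rules preserve this statement. For Join, let $K_i$ and $X_i$ be the sets for $T_i$. Each $K_i$ touches $y$, so $K=\{y\}\cup\bigcup_iK_i$ is connected, and it fulfils $T$. Take $X=\bigcup_iX_i$ and concatenate the paintings.

For Cover, let $K'$ and $X'$ be the sets for $T'$. As $W\subseteq N[K']$, the set $K=K'\cup W$ is connected, and it fulfils $T$. All vertices of $K\setminus X'$ have colour $e$. So the stroke $K$ in colour $e$, followed by the painting of $X'$, is a painting of $X=K$.
\end{proof}

Fix a painting as in Lemma \ref{degree}. A \emph{piece} of a stroke $A$ is a component of $A\setminus Y$, where $Y$ is any set of vertices owned by $A$. Let $s_A(U)$ be the number of descendants of $A$ contained in the piece $U$. Let $I_A$ be the set of colours of $A$ and its ancestors. By Lemma \ref{nest}, every piece of $A$ is $I_A$-closed.

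\begin{lma}
\label{complete}
Let $U$ be a piece of a stroke $A$ of colour $d$, and let $I=I_A$. If $\Pi\subseteq N[U]$ is independent and the $I$-task $T$ describes $(U,\Pi)$, then $\val(I,d,T)\le s_A(U)$ after $|U|+s_A(U)$ rounds.
\end{lma}

\begin{proof}
We use induction on $|U|+s_A(U)$. Suppose first that $U$ contains a vertex $y$ owned by $A$. The components $U_1,\dots,U_r$ of $U\setminus\{y\}$ are pieces of $A$. As $\omega$ is proper, each contains a child of $A$ adjacent to $y$, and so $r\le k$. The set
$$\Pi_i=\{y\}\cup\big((\Pi\cap N[U_i])\setminus N[y]\big)$$
is independent, so some $I$-task $T_i$ describes $(U_i,\Pi_i)$ by Lemma \ref{describe}. We have $y\in R_I(T_i)$, $D_I(T)=\bigcup_iD_I(T_i)$ and $\Pi\subseteq N[y]\cup\bigcup_i\Pi_i$. Thus Join applies, and gives a value of at most $\sum_is_A(U_i)=s_A(U)$. This includes the base case $r=0$.

Otherwise $U$ is a single child $A'$ of $A$, say of colour $e$. Then $U$ is also a piece of $A'$, with $s_{A'}(U)=s_A(U)-1$ and $I_{A'}=I\cup\{e\}=I'$. Put $W_0=U\cap\omega^{-1}(e)$ and $\Pi'=W_0\cup(\Pi\setminus N[W_0])$. This set is independent, so some $I'$-task $T'$ describes $(U,\Pi')$. In the notation of Cover, $W_0\subseteq W$. Moreover $D_I(T)\subseteq D_{I'}(T')\cup W_0$ and $\Pi\subseteq\Pi'\cup N[W_0]$. Thus Cover applies, and gives a value of at most $1+s_{A'}(U)=s_A(U)$.
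\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Perform $2n$ rounds, and return the least $\val(\{d\},d,T)$ over all $d$ and $T$ with $D_{\{d\}}(T)=V\setminus\omega^{-1}(d)$. For any such finite entry, the set $X$ of Lemma \ref{sound} contains every vertex not of colour $d$. Adding a first stroke $V$ in colour $d$ and using Lemma \ref{paint}, we see that the output is at least $m(G,\omega)$. The reverse inequality follows from Lemmas \ref{describe} and \ref{complete} with $A=U=V$ and $\Pi=\emptyset$, because $m(G,\omega)<n$.

For each $I$ there are $O(n^k)$ tasks, and all the sets $D_I(T)$ and $R_I(T)$ can be found in time $O(n^{k+3})$. In one round there are $O(c2^cn^{k(k+1)})$ choices of $I,d,T,T_1,\dots,T_r$ for Join, and each can be tested for all $y$ in time $O(n)$. Cover takes time $O(c^22^cn^{2k+1})$ per round, which is no larger. Since $c\le n$, the bound follows.
\end{proof}

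\section{Obstacles to faster algorithms on $2\times n$ boards}
\label{hardness}

In this section we compare Theorem \ref{main} with three other problems. In \emph{RNA folding} we are given a word in the four letters $a^{\pm1},b^{\pm1}$, and seek a largest noncrossing matching in which every pair consists of a letter and its inverse.

\begin{thm}
\label{lower}
\begin{enumerate}
\item Suppose that, for some $\varepsilon>0$, \FFI\ on $2\times n$ boards can be solved in time $(2-\varepsilon)^cn^{O(1)}$. Then, for some $\varepsilon'>0$, satisfiability of Boolean formulas with $v$ variables and size $M$ can be decided in time $(2-\varepsilon')^vM^{O(1)}$.
\item Fix integers $j\ge1$ and $t\ge0$. Detecting a clique of size $t+3j$ in an $N$-vertex graph reduces, in time $N^{j+1+o(1)}$, to \FFI\ on one $2\times n$ board with $n\le N^{j+1+o(1)}$ and $c\le t\log_2N+O(\log\log N)$.
\item RNA folding for words of length $\ell$ reduces in linear time to $4$-\FFI\ on a $1\times(3\ell+1)$ board, and hence on a $2\times(3\ell+1)$ board.
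\end{enumerate}
\end{thm}

The Exponential Time Hypothesis and the $k$-Clique hypothesis have been refuted in recent preprints (see \cite{ETH} and the account in \cite{after}), and we assume neither. Part 1 concerns formulas of arbitrary size and depth, for which we know of no such algorithm; by a theorem of Williams \cite{williams}, one would imply that NEXP does not have formulas of polynomial size.

In part 2 we have $2^cn^3\le N^{t+3j+3+o(1)}$, and the reduction uses no algebraic algorithms. Take $j$ large and $t\approx\gamma j$, for any $\gamma\ge0$. An elementary algorithm running in time $(2^cn^3)^{1-\varepsilon}$, even just for $c\approx\gamma\log_2n$, would then give an elementary clique algorithm that is polynomially faster than exhaustive search. Finally, the best exponent we know for RNA folding is $(3+\mu)/2$ \cite{BGSV,CDXZ,JPSX}, so part 3 shows that improving the exponent in Theorem \ref{main} for any fixed $c\ge4$ would improve that too.

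\subsection{Paintings of paths and free groups}

For a word $w$ in the generators of a free group and their inverses, let $\delta(w)$ be the least number of letters whose deletion leaves a word equal to $1$. A word equals $1$ exactly when all its letters can be paired with inverse letters without crossings, so the optimum in RNA folding is $(|w|-\delta(w))/2$. The next fact is known; see \cite{BGKM}, and \cite{gadgil} for the link with RNA.

\begin{lma}
\label{norm}
The value $\delta(w)$ depends only on the group element represented by $w$. It is subadditive and invariant under conjugation and inversion.
\end{lma}

\begin{proof}
Clearly $\delta(uxx^{-1}v)\le\delta(uv)$ for any letter $x$. Conversely, take an optimal set of deletions in $uxx^{-1}v$. If both or neither of the two displayed letters are deleted, the remaining deletions work for $uv$. If just one is deleted, the other cancels against some letter of $uv$, and we delete that letter instead. This proves the first statement, and the rest follows at once.
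\end{proof}

A sequence of colours is \emph{reducible} if it can be shortened to one term by the replacements $xx\to x$ and $xyx\to x$. In a painting of a path, each stroke has a left end and a right end. An end is \emph{tight} if the stroke owns the vertex at that end, and \emph{loose} otherwise.

\begin{lma}
\label{paths}
Let $P$ be a properly coloured path with $\ell$ edges.
\begin{enumerate}
\item If its sequence of colours is reducible, then $P$ has a painting with $\ell/2+1$ strokes, the first of which covers $P$ in the colour of its ends.
\item If a nested painting of $P$ has $s$ strokes and $L$ loose ends, then $L\le2(s-1)-\ell$, and the sequence of colours can be made reducible by inserting $L$ terms.
\end{enumerate}
\end{lma}

\begin{proof}
For statement 1, undo the replacements $xyx\to x$ one at a time, adding one stroke for each.

For statement 2, the vertices of any edge have different owners, and the later of these has a tight end at that edge. There are two more tight ends at the ends of $P$, so $2s\ge L+\ell+2$. Now insert, at each loose end, a vertex of the stroke's colour, belonging to that stroke and its ancestors. Where loose ends coincide, those of ancestors go further out. This gives a nested painting with all ends tight. A childless stroke other than the first is then monochromatic, and both its neighbours are owned by its parent. We remove it by the replacement $xy\cdots yx\to x$ and continue.
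\end{proof}

A \emph{labelling} $\lambda$ assigns generators of a free group to some ordered pairs $(x,y)$ of distinct colours, and their inverses to the reversed pairs. All other pairs have label $1$. The label of a sequence of colours, or of a coloured path, is the product of the labels of its consecutive pairs. Reducible sequences have label $1$. Inserting $z$ between $x$ and $y$ multiplies the label by a conjugate of $\lambda(x,z)\lambda(z,y)\lambda(y,x)$. By Lemma \ref{norm}, it therefore changes $\delta$ by at most the number of labelled two-element subsets of $\{x,y,z\}$. The same holds for an insertion at an end, with $x=y$.

\begin{proof}[Proof of Theorem \ref{lower}, part 3]
Given $w$ of length $\ell$, colour a path $P$ by starting with $0$ and appending $120$, $210$, $230$ or $320$ for each letter $a$, $a^{-1}$, $b$ or $b^{-1}$ respectively. We show that $m(P)=(3\ell+\delta(w))/2$.

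For each letter in an optimal set of deletions, change the corresponding $0xy0$ to $0xyx0$. The resulting sequence is reducible. Paint it by Lemma \ref{paths} and remove the inserted vertices, to get $m(P)\le(3\ell+\delta(w))/2$.

Conversely, define two labellings by $\lambda_1(1,2)=a$, $\lambda_1(2,3)=b$ and $\lambda_2(0,1)=a$, $\lambda_2(3,0)=b$. Both give $P$ the label $w$. Any three of the four colours contain exactly two of these four pairs, so an insertion changes the sum of the two values of $\delta$ by at most $2$. By Lemma \ref{paths}, an optimal nested painting gives $2\delta(w)\le2L\le2(2m(P)-3\ell)$, as required. Duplicating the row does not change the game.
\end{proof}

\subsection{Encoding a path problem on a board}

The other two reductions pass through a problem that we call \textsc{Toll Path}. An instance is an acyclic digraph with $M$ arcs and distinct vertices $p_0$ and $p_1$, together with an integer $\kappa\ge 0$. Each arc $\alpha$ has a label $g_\alpha$, which is $1$ or a generator of a free group or its inverse, and may also carry one \emph{toll} from a given set. The question is whether some path from $p_0$ to $p_1$ has label product $1$ and carries at most $\kappa$ distinct tolls.

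\begin{prop}
\label{toll}
Given an instance of \textsc{Toll Path} with $g$ tolls, we can construct in time $n^{1+o(1)}$ a $2\times n$ board $B$, with at most $g+9$ colours and $n=O((\kappa+1)^2M\log(2M))$, such that the answer is yes if and only if $m(B)\le(n-1)/2+\kappa$.
\end{prop}

\begin{proof}
Discard isolated vertices, and introduce a new generator $x_p$ for each vertex $p$. There are now at most $3M$ generators. Give each a different word $u$, consisting of $\lceil\log_2 3M\rceil$ letters from $\{a,b\}$ followed by $b$, and map the generator to $ua^2u^{-1}$. For $u\ne u'$, the word $u^{-1}u'$ reduces to one which begins with $b^{-1}$ and ends with $b$. So this defines an injective homomorphism $\phi$, and all image words have even length.

The colours are $0,\dots,8$ and the tolls. The \emph{code} of a word is obtained by writing $120$, $210$, $340$, $430$ for $a$, $a^{-1}$, $b$, $b^{-1}$ respectively. The \emph{gadget} for an arc $\alpha$ from $p$ to $p'$ has as its bottom row the code of $\phi(x_p^{-1}g_\alpha x_{p'})$. Its top row is $5,6,5,6,\dots,5,0$, except that the first $6$ is replaced by the toll of $\alpha$ if there is one. The last column of a gadget is monochromatic. Its other columns are not, and we call them \emph{split}.

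A \emph{segment} consists of monochromatic columns spelling $7,8,0$ and the code of $\phi(x_{p_0})$; then all the gadgets, in a topological order of the initial vertices of their arcs; then monochromatic columns spelling the code of $\phi(x_{p_1}^{-1})$. Put $D=2\kappa$ and $K=2(D+2)^2$. The board consists of
\begin{itemize}
\item monochromatic columns spelling $1,3,2,4,5,6,0$;
\item $K$ segments;
\item the \emph{tail}: monochromatic columns spelling $K$ copies of $8,7,0$ and then $6,5,4,2,3,1$.
\end{itemize}
Horizontally adjacent squares always have different colours.

Use the labelling $\lambda(1,2)=a$, $\lambda(3,4)=b$, $\lambda(7,8)=z$. Every crossing has a label of the form
\begin{equation}
\label{label}
zw_1zw_2\cdots zw_Kz^{-K},
\end{equation}
where $w_i$ is the word in $a^{\pm1},b^{\pm1}$ read in segment $i$. A \emph{switch} is a split column in which the crossing changes rows. If segment $i$ has no switch, let $S$ be the set of arcs whose gadgets are traversed there along the bottom. Then
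$$w_i=\phi\Big(x_{p_0}\prod_{\alpha=pp'\in S}(x_p^{-1}g_\alpha x_{p'})\ x_{p_1}^{-1}\Big).$$
If $w_i=1$, the exponent sums of the $x_p$ show that $S$ is a unit flow from $p_0$ to $p_1$, and hence a path, as the digraph is acyclic. Thus $w_i=1$ exactly when $S$ is a $p_0$--$p_1$ path with label product $1$.

When a crossing uses both squares of a monochromatic column, we treat them as a single vertex. This does not affect the number of strokes in a best good painting. A crossing with $q$ switches is then a properly coloured path with $n-1+q$ edges.

\medskip
Suppose that the answer is yes, and let $S$ be a suitable path. Take a crossing without switches that selects $S$ in every segment. Its subpath from the first $0$ to the last has $n-13$ edges, and its colour sequence is reducible. Paint this subpath by Lemma \ref{paths}. Precede this painting by six nested strokes of colours $1,3,2,4,5,6$, which deal with the two ends, and precede those by one stroke covering the whole crossing for each toll on $S$. The painting is good and has at most $(n-1)/2+\kappa+1$ strokes, so Lemma \ref{crossing} gives $m(B)\le(n-1)/2+\kappa$.

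\medskip
Conversely, suppose that $m(B)\le(n-1)/2+\kappa$. By Lemmas \ref{crossing} and \ref{nest}, some crossing $P$ has a good nested painting with at most $(n-1)/2+\kappa+1$ strokes. If there are $L$ loose ends and $q$ switches, Lemma \ref{paths} gives
\begin{equation}
\label{budget}
L+q\le D.
\end{equation}
The labelled pairs are disjoint, so an insertion changes $\delta$ by at most one. Applying Lemma \ref{paths} to a stroke $A$ and its descendants, we see that
\begin{equation}
\label{local}
\delta(\lambda(A))\le\text{the number of loose ends of $A$ and its descendants.}
\end{equation}

In particular, the word \eqref{label} can be made equal to $1$ by deleting at most $D$ letters. In the resulting word every $z$ precedes every $z^{-1}$, so the subword between any two consecutive letters $z$ must equal $1$. Hence $w_i=1$ whenever $i<K$ and no deletion occurs in $w_i$ or at the letter $z$ on either side of it. This covers all but at most $2D+1$ values of $i$.

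Call a segment \emph{disturbed} if it contains a switch or the vertex at a loose end. By \eqref{budget}, at most $D$ segments are disturbed. Since
$$K>(2D+1)+D(2D+3)+2(D+1),$$
there is an $i$ such that $w_i=1$ and the segments $i-D-1,\dots,i+D+1$ all exist and are undisturbed. The set $S$ selected in segment $i$ is a $p_0$--$p_1$ path with label product $1$. Let $J$ be the set of its tolls. It remains to show that $|J|\le\kappa$.

Each $e\in J$ is the colour of a pendant in segment $i$. Let $A_e$ be a stroke of colour $e$ containing the square below this pendant. We claim that $A_e$ ends in the tail. If not, its label contains no $z^{-1}$, and so by \eqref{local} contains at most $D$ letters $z$. Then $A_e$ lies within the undisturbed segments, so $\lambda(A_e)=1$ by \eqref{local} and both ends of $A_e$ are tight. These ends are squares of colour $e$, in gadgets traversed along the top. As the label contains no $z$, both are in segment $i$. Thus $\lambda(A_e)$ is the image under $\phi$ of the product of $x_p^{-1}g_\alpha x_{p'}$ over a nonempty set of arcs. For the earliest initial vertex $p$ of these arcs, $x_p$ has negative exponent sum. This contradicts $\lambda(A_e)=1$, and proves the claim.

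No square in the tail has a toll as its colour, so the right end of each $A_e$ is loose. To find a second contribution to $L+q$, consider the left end of $A_e$. There are three cases.
\begin{enumerate}
\item It is loose.
\item It is tight, and $P$ reaches it from the square below. This is a switch, and different tolls give different switches.
\item It is tight, and the preceding vertex $v_e$ of $P$ has colour $5$. The owner $A'_e$ of $v_e$ is an ancestor of $A_e$, so it too ends in the tail.
\end{enumerate}
The strokes $A'_e$ in case 3 are distinct. To see this, note that all the $A_e$ contain the first vertex of the tail, so that of any two, one is an ancestor of the other. If $A_e$ is an ancestor of $A_{e'}$ and both are in case 3, then their first vertices differ, so $v_{e'}\in A_e$. The owner of $v_{e'}$ is then not an ancestor of $A_e$, whereas $A'_e$ is. As $P$ has only one vertex of colour $5$ in the tail, all but at most one of the strokes $A'_e$ have loose right ends.

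Altogether $2|J|-1\le L+q\le2\kappa$, and so $|J|\le\kappa$.
\end{proof}

\subsection{Formulas and cliques}

We store information in the set of tolls, using subsets of equal size in the manner of Cygan et al.\ \cite{cygan}. Given a set $X$, let $h\ge1$ be least with $\binom{2h}{h}\ge|X|$, so that $2h=\log_2|X|+O(\log\log|X|)$. Take $t$ disjoint sets of $2h$ tolls, called \emph{registers}, and in each register represent the elements of $X$ by distinct $h$-subsets. For $X'\subseteq X$, the \emph{test} $(i,X')$ consists of parallel paths, one for each $x\in X'$, carrying the tolls that represent $x$ in register $i$. Their labels are $1$.

Both our digraphs begin with the tests $(1,X),\dots,(t,X)$ in series, and have $\kappa=th$. A path with at most $\kappa$ tolls thus chooses $\xi_1,\dots,\xi_t\in X$ at the outset, and can afterwards pass the test $(i,X')$ exactly when $\xi_i\in X'$. The scheme of three lists of cliques in part 2 comes from Abboud, Backurs and Vassilevska Williams \cite{ABV}; see also Chang \cite{chang}.

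\begin{proof}[Proof of Theorem \ref{lower}, parts 1 and 2]
For part 1, take a formula over $\wedge,\vee,\neg$ and push the negations to the variables. For a constant $t$, divide the variables into $t$ groups of size at most $r=\lceil v/t\rceil$, and let $X=\{0,1\}^r$. After the initial tests, place the network in which conjunction is series composition and disjunction is parallel composition, and in which a literal from group $i$ is the test $(i,X')$, where $X'$ is the set of assignments making it true. The answer is yes exactly when the formula is satisfiable. Proposition \ref{toll} gives a board with $c\le v+O(t\log v)$ and $n\le2^{v/t}M^{O(1)}$. The supposed algorithm then takes time $(2-\varepsilon)^v2^{O(v/t)}M^{O(1)}$, where the constant in $O(v/t)$ does not depend on $t$. It suffices to take $t$ large.

For part 2, let $X$ be the vertex set of the graph, in a fixed order. After the initial tests, for each pair $i<i'$, place in parallel the series compositions of the tests $(i,\{u\})$ and $(i',\{u'\})$, over all ordered pairs of adjacent vertices $u,u'$. This makes $\xi_1,\dots,\xi_t$ a clique.

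For a $j$-clique $Q$, let $\Gamma(Q)$ be its set of common neighbours. Take generators $y_{\beta,u}$ for $\beta\in\{12,13,23\}$ and $u\in X$. Let $W_\beta(Q)$ be a path labelled by the $y_{\beta,u}$ with $u\in Q$, in increasing order. Let $E_\beta(Q)$ offer in series, for each $u\in\Gamma(Q)$ in decreasing order, a choice between the labels $1$ and $y_{\beta,u}^{-1}$. We add three stages in series, each with one parallel branch for every $j$-clique $Q$. A branch consists of the tests $(i,\Gamma(Q))$ for all $i\le t$, followed by
$$W_{13}(Q)W_{12}(Q),\qquad E_{12}(Q)W_{23}(Q),\qquad\text{or}\qquad E_{23}(Q)E_{13}(Q)$$
in the first, second or third stage respectively. If $Q_1,Q_2,Q_3$ are the chosen branches, the label product can be made $1$ exactly when $Q_1\subseteq\Gamma(Q_2)\cap\Gamma(Q_3)$ and $Q_2\subseteq\Gamma(Q_3)$. So the answer is yes exactly when there is a clique of size $t+3j$. The digraph has $O(N^{j+1}\log N)$ arcs, and Proposition \ref{toll} completes the proof.
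\end{proof}

\section{Conclusions and open problems}

For $2\times n$ boards, the time needed to solve \FFI\ has dropped from $O(2^cn^{10})$ to $O(2^cn^3)$, and the exponent of $n$ can be lowered further to that of RNA folding. The same dependence on $c$ is achievable whenever the asteroidal number is bounded. Theorem \ref{lower} identifies the problems that any improvement on boards would also have to speed up, but it does not determine the true exponent of $n$, and we have a reduction in one direction only.

\begin{prob}
For fixed $c\ge4$, does $c$-\FFI\ on $2\times n$ boards reduce to RNA folding on words of length $n^{1+o(1)}$?
\end{prob}

The polynomial factor in Theorem \ref{general} is much larger than the one for boards.

\begin{prob}
Can \FFI\ be solved in time $O(2^cn^3)$ on all AT-free graphs, and in time $2^cn^{O(k)}$ on graphs of asteroidal number $k$?
\end{prob}

Finally, all our algorithms keep a table for every set of colours.

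\begin{prob}
Can \FFI\ on $2\times n$ boards be solved in time $2^cn^{O(1)}$ and polynomial space?
\end{prob}

\end{document}
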